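\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}

\begin{document}
\title{Bound states and perpetual leapfrogging of rings on strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a threading vortex string changes the fate of coaxial vortex rings in the FitzHugh-Nagumo medium, an effect previously known from simulations. We work close to the onset of oscillations, with a many-armed string pinned to a rod, and obtain an explicit law of motion for any number of rings. Without the string no arrangement of rings is stable, and a symmetric head-on pair is destroyed in finite time. With the string the pair survives and forms a bound state, in which twist carries one ring backwards. The string also makes leapfrogging an attracting motion, whose size, period and speed we calculate. The threaded motions last for all time in the amplitude equation, and for any prescribed time in the FitzHugh-Nagumo equations.
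\end{abstract}

\section{Introduction}
Waves in chemical reactions and in heart muscle are often organized by vortex strings, the curves on which the phase of the local cycle is undefined. A string that closes up is a vortex ring. If a second string passes through it then the ring is forced to be twisted \cite{WWS}, so a threaded ring is the simplest setting in which to ask how linking affects motion.

Early computations of threaded rings are reviewed in \cite{Win}. The curvature law for a single string \cite{Ke,BHZ} has been extended to include twist \cite{DV}, and a kinematic model describes a ring near a wall \cite{TES}. Maucher and Sutcliffe \cite{MS} simulated several coaxial rings in the FitzHugh-Nagumo medium. They found that threading prevents head-on annihilation, permits overtaking, and can reverse the motion of a ring through the twist of the string. They found no leapfrogging, suggested that twist prevents it, and posed the challenge of capturing their observations in an effective model. Later work has treated links and knots \cite{MS2,BWA} and has produced threaded rings in an experiment \cite{Cin}. As far as we know, the evidence for the effects in \cite{MS} has remained numerical. Leapfrogging has been proved for conservative equations \cite{JS,DPMW}, where it cannot be an attractor.

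Here we prove versions of all three effects, for an explicit family of FitzHugh-Nagumo media. We also go beyond a single overtake, by showing that threading creates a stable leapfrogging cycle in a medium that has none without it. Our regime differs from that of \cite{MS}, and we prove nothing for the parameter values used there. Our medium is just on the oscillatory side of a Hopf bifurcation, the string has many arms and is pinned to a thick rod, and stability refers to coaxial perturbations.

The proof builds on the theory of planar Ginzburg-Landau vortices with both damping and dispersion. Laws of motion on finite time intervals were obtained in \cite{Miot,KMMS}, with applied currents in \cite{ST} and with excess energy in \cite{KMMS2}. To reach infinite times we show that excess energy is shed at once, in the spirit of Serfaty's work on the heat flow \cite{Se}, so that the law can be restarted indefinitely.

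Section \ref{sec:model} describes the medium and states the law of motion. Section \ref{sec:without} treats rings without a string, and section \ref{sec:with} adds the string. The two longer proofs are in the appendices.

\section{Vortex rings near the onset of oscillations}\label{sec:model}
The FitzHugh-Nagumo equations are
\be
u_t=\frac1\epsilon\Big(u-\frac{u^3}3-v\Big)+\Delta u,\qquad v_t=\epsilon(u+\beta-\gamma v).
\label{FHN}
\ee
Given positive numbers $\alpha,q,\xi$ and a small $\delta>0$, put
\[
s=(1+\alpha^2)^{-1/2},\qquad \Omega=\alpha s,\qquad \varpi=\frac{3q\alpha^2s}{4\alpha+10q},
\]
and choose
\be
\epsilon=\frac1{s+\varpi+\delta^2/\xi^2},\qquad \gamma=\frac s\epsilon,\qquad \beta=\gamma v_0-u_0,
\label{par}
\ee
where $u_0=-\sqrt{\epsilon\varpi}$ and $v_0=u_0-u_0^3/3$. Then $(u_0,v_0)$ is a rest state, with a Hopf bifurcation at $\delta=0$. Write $u=u_0+\delta w$ and $v=v_0+\delta\epsilon y$, measure lengths in units of $1/\delta$, and introduce the slow time $\tau=\delta^2t/(2\Omega s)$. The amplitude of the oscillation obeys the complex Ginzburg-Landau equation
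\be
(\alpha+i)A_\tau=\Delta A+\xi^{-2}\big(1-(1+iq)|A|^2\big)A .
\label{CGL}
\ee
In cylindrical coordinates $\rho,\theta,z$ the medium is the region $R<\rho<R+1$, with $z$ of period $H$ and no flux through the walls. The inner wall is the rod.

\begin{theorem}\label{thm:FHN}
Let $A$ be a smooth solution of (\ref{CGL}) for $0\le\tau\le T$. Put $B=2\alpha/(\epsilon(2\alpha+5q))$ and $W=Ae^{i\Omega t}/(\xi\sqrt B)$. For all small $\delta$ there is a no-flux solution of (\ref{FHN}) with
\[
w=2\,\mathrm{Re}\,W+O(\delta),\qquad y=2\,\mathrm{Re}\big((s-i\Omega)W\big)+O(\delta)
\]
throughout this interval. The errors are measured in $H^2$, and so are also uniform.
\end{theorem}

The proof is in appendix \ref{app:FHN}. Solutions of (\ref{CGL}) are smooth for $\tau>0$, so the theorem applies from any positive time. The map from $W$ to the leading terms of $(w,y)$ is linear and invertible. Hence a loop around which $A$ winds encloses a phase singularity of $(u,v)$, and it is enough to study (\ref{CGL}).

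We let the core size $\xi$ be small and take
\be
L=\log\frac1\xi,\qquad \alpha=\frac\mu L,\qquad q=\xi^{4/3},\qquad R=\frac L\kappa,\qquad
n=\Big\lfloor\sqrt{\sigma R^3/(2q)}\Big\rfloor ,
\label{scale}
\ee
with $\mu,\kappa>0$ and $\sigma\ge0$ fixed. The values (\ref{par}) are then close to $(\epsilon,\beta,\gamma)=(1,0,1)$. The integer $n$ is the number of arms of the string, and the unthreaded case is $\sigma=0$. Only $n$ depends on $\sigma$, so threaded and unthreaded rings are compared in the same medium.

Put $x=\rho-R$ and write
\be
A=\eta(x)\,e^{i(n\theta+\nu\tau+\chi(x))}\,\psi(x,z,\tau).
\label{ansatz}
\ee
The prefactor approximates the string alone. The zeros of $\psi$ in the periodic strip $\cS=(0,1)\times\mathbb R/H\mathbb Z$ are coaxial rings threaded by it. With $b=1+\xi^2(\nu-n^2/\rho^2)$, we determine $\chi'$ and the constant $\nu$ from
\[
(\rho\chi')'=\rho\,(\alpha\nu+qb/\xi^2),\qquad \chi'(0)=\chi'(1)=0 .
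\]
Then $b=1+o(1)$, and $b'$ and $b''$ are $O(\xi^{2/3})$. Since $2qn^2/R^3\to\sigma$, we also have
\be
-2\chi'\longrightarrow g(x)=\sigma x(1-x)\qquad\text{in }C^1 .
\ee
This radial phase gradient arises because the winding of the string lowers the amplitude near the rod, which shifts the local frequency. We take
\[
\eta=\sqrt b+\xi(\sqrt b)'(0)\,\vartheta(x/\xi)-\xi(\sqrt b)'(1)\,\vartheta((1-x)/\xi),
\]
where $\vartheta$ is smooth, vanishes beyond $1$ and has $\vartheta'(0)=-1$. Thus $\eta'=0$ at the walls. With $m=\rho/R=1+\kappa x/L$ and $p=1-|\psi|^2$, equation (\ref{CGL}) becomes the planar no-flux problem
\be
(\alpha+i)\psi_\tau=\frac1m\dv(m\nabla\psi)+\frac{\eta^2}{\xi^2}p\psi+2i\chi'\psi_x-\chi'^2\psi+f_0,
\label{red}
\ee
\be
f_0=\Big[\frac{\eta''+\eta'/\rho+2i\chi'\eta'}\eta+(1+iq)\frac{b-\eta^2}{\xi^2}\Big]\psi+\frac{2\eta'}\eta\psi_x+\frac{iq\eta^2}{\xi^2}p\psi .
\label{rem}
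\ee
Writing $(\psi_1,\psi_2)=\mathrm{Re}\,\bar\psi_1\psi_2$, we define the energy, current and vorticity by
\[
E=\int_\cS me,\qquad e=\frac{|\nabla\psi|^2}2+\frac{\eta^2p^2}{4\xi^2},\qquad j=(i\psi,\nabla\psi),\qquad \omega=\curl j .
\]
The vorticity is measured in the norm dual to Lipschitz functions that vanish on the walls.

Consider $N$ rings at distinct points $a_l=(x_l,z_l)$ of $\cS$, with orientations $d_l=\pm1$. Let $k\in2\pi\mathbb Z/H$ be the mean twist of the string. We call a smooth $\psi$ an \emph{$M$-ring state} at $a=(a_1,\dots,a_N)$ if
\begin{itemize}
\item $E\le\pi NL+M$;
\item $|\psi|\ge\frac12$ outside the discs of radius $\xi^{1/2}$ about the $a_l$;
\item the phase of $\psi$ changes by $2\pi d_l$ around the $l$-th disc, and by $kH$ along the rod.
\end{itemize}

Let $\T=\mathbb R/2\mathbb Z\times\mathbb R/H\mathbb Z$, and let $G$ solve $-\Delta G=2\pi\delta_0-\pi/H$ on $\T$. Write $\bar a_l=(-x_l,z_l)$, and let $J$ be the quarter turn with $Je_x=e_z$. The current generated by the rings is
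\[
j_a=c\,e_z-J\nabla\sum_ld_l\big[G(\cdot-a_l)-G(\cdot-\bar a_l)\big],\qquad c=k+\frac{2\pi}H\sum_ld_l(1-x_l).
\]
A function with phase gradient $j_a$, whose modulus rises from $0$ to $1$ within a distance $\xi$ of each $a_l$, is an $M$-ring state for some $M$ independent of $\xi$. The law of motion is
\be
(\mu+d_lJ)\,\dot a_l=-\nabla_{a_l}U+d_l\,g(x_l)\,e_z ,
\label{law}
\ee
\be
U=\sum_{l\ne l'}d_ld_{l'}G(a_l-a_{l'})-\sum_{l,l'}d_ld_{l'}G(a_l-\bar a_{l'})+\frac{Hc^2}{2\pi}+\kappa\sum_lx_l .
\label{U}
\ee
The term in $\kappa$ is the tension of the rings, which drives a ring with $d_l=1$ up the $z$-axis. The interaction through $G$ decays exponentially with axial separation. The quantity $c$ is the twist far from the rings, and the term in $c^2$ couples them regardless of separation. It is the counterpart of the indirect interaction described in \cite{MS}. The threading enters through $g$, which is the only force that is not a gradient.

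\begin{theorem}\label{thm:law}
Let $\psi(0)$ be $M$-ring states at configurations that tend to $a^0$ as $\xi\to0$.

(a) Suppose that the solution $a(\tau)$ of (\ref{law}) with $a(0)=a^0$ exists on $[0,T]$. Then $\omega\to2\pi\sum d_l\delta_{a_l(\tau)}$, uniformly on $[0,T]$. For any small fixed $r$ and all small $\xi$, at every such time there is a circle within $r$ of each $a_l(\tau)$ on which $|\psi|\ge\frac12$ and $\psi$ has nonzero winding.

(b) Every sequence $\xi\to0$ has a subsequence with the following property. For almost every $\tau\in[0,T]$, $\psi(\tau)$ is eventually an $M'$-ring state, at configurations tending to $a(\tau)$, with $M'=\pi U(a(\tau))+C_0$. The constant $C_0$ depends only on $N$, $\kappa$ and $H$.

(c) Suppose that $a^0$ is in the basin of a compact, asymptotically stable invariant set $\mathcal A$ of (\ref{law}), and let $r>0$. For all small $\xi$ the solution exists for all $\tau\ge0$, and there is a path $a^\xi(\tau)$ with
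\[
\sup_{\tau\ge0}\Big\|\omega-2\pi\sum d_l\delta_{a^\xi_l(\tau)}\Big\|<r .
\]
The path consists of solution arcs of (\ref{law}), of duration at least one, joined by jumps smaller than $r$. It starts within $r$ of $a^0$ and ultimately stays within $r$ of $\mathcal A$. The circles in (a) exist around it at all times.
\end{theorem}

The proof is in appendix \ref{app:law}. By part (c), an attractor of (\ref{law}) gives rings that live for ever in a single fixed medium (\ref{CGL}).

\section{Coaxial rings without a string}\label{sec:without}
A head-on pair has $d_1=1$, $d_2=-1$ and $x_1=x_2=x$. Up to translation it is described by the point $(x,z)$ of the rectangle $Q=(0,1)\times(0,H/2)$, where $2z=z_1-z_2$. For such a pair $c=k$, and $U=2\,\cU+\text{const}$, where
\[
\cU=h+\kappa x,\qquad h=G(2x,2z)-G(2x,0)-G(0,2z).
\]
By the method of images, $h$ is the logarithm of the conformal radius of $Q$, up to a constant. On a bounded convex domain this function tends to $-\infty$ at the boundary and has negative definite Hessian \cite{CF,Gu}. So $\cU$ has a single critical point, a nondegenerate maximum $a_\star=(x_\star,H/4)$. Moreover $x_\star>\frac12$, because $h$ is symmetric about $x=\frac12$ and $\kappa>0$.

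\begin{theorem}\label{thm:without}
Let $\sigma=0$.

(a) For any $N$, any orientations and any $k$, the only solutions of (\ref{law}) that are periodic up to translation are equilibria. There is no compact asymptotically stable set, and almost every solution leaves every compact set of configurations.

(b) Let $k=0$, and take ring states that are even in $z$, at a head-on pair other than $a_\star$. There is a finite $\tau_\star$ such that $\omega(\tau)\to0$ as $\xi\to0$, for every $\tau>\tau_\star$.
\end{theorem}

\begin{proof}
(a) The first claim follows from $\dot U=-\mu\sum|\dot a_l|^2$. The divergence of the flow is $-\mu(1+\mu^2)^{-1}\sum\Delta_{a_l}U$. In $\Delta_{a_l}U$ the pair terms cancel, which leaves
\[
\Delta_{a_l}U=-4G_{xx}(2x_l,0)+4\pi/H=4G_{zz}(2x_l,0).
\]
The Fourier coefficient of $G$ with axial wavenumber $k'\neq0$ solves $(k'^2-\partial_x^2)\widehat G=(2\pi/H)\delta_0$, and so is positive. Hence $G_{zz}(2x_l,0)<0$ and the flow strictly expands volume. The points whose forward orbits stay in a given compact set form a forward invariant set of finite volume, and this volume must therefore be zero.

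(b) The pair remains symmetric, and $\dot\cU=-\mu|\nabla\cU|^2/(1+\mu^2)$. By concavity, $|\nabla\cU|\ge(\cU(a_\star)-\cU)/\mathrm{diam}\,Q$. Thus $\cU$ reaches $-\infty$ at a finite time $\tau_\star$.

For $n=0$ we have $\chi'=0$, so by (\ref{small}) and (\ref{energy}) the energy increases by only $o(1)$ on bounded time intervals. Applying Theorem \ref{thm:law}(b) at times close to $\tau_\star$ gives $E(\tau)-2\pi L\to-\infty$ for $\tau>\tau_\star$. The vorticity extends to $\T$ as an odd function of both $x$ and $z$. A nonzero limit would therefore contain at least four vortices in $\T$. Fact F1 of appendix \ref{app:law} would then give $E\ge2\pi L-C$, a contradiction.
\end{proof}

Thus an unthreaded head-on pair disappears, either by mutual annihilation or at a wall. The same medium behaves quite differently once it contains a string.

\section{Coaxial rings on a string}\label{sec:with}
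We return first to the head-on pair, now with any twist, and allow perturbations that break its symmetry.

\begin{theorem}\label{thm:bound}
Fix $\kappa$, $H$, $k$ and a compact set $K\subset Q$. Let $\sigma>0$ be sufficiently small, and then let $\mu>0$ be sufficiently small. Then (\ref{law}) has a bound state, in which two oppositely oriented rings translate rigidly along the axis. It is asymptotically stable up to translation, and its basin contains every pair in $K$. As $\mu\to0$ and then $\sigma\to0$,
\[
x_1,x_2\to x_\star,\qquad z_1-z_2\to H/2,\qquad \dot z_1=\dot z_2\to-2k .
\]
For $k=0$ the bound state is at rest.
\end{theorem}

\begin{proof}
First set $\mu=0$, so that $\dot a_l=d_lJ\nabla_{a_l}U+g(x_l)e_x$. Since $U$ is invariant under axial translation,
\be
\frac{d}{d\tau}(x_1-x_2)=\sigma(1-x_1-x_2)(x_1-x_2).
\label{trans}
\ee
The set $x_1=x_2$ is therefore invariant. On it the midpoint of the pair moves with velocity $-2ke_z$, while the point $a=(x,z)$ of $Q$ obeys
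\be
\dot a=J\nabla\cU+g(x)e_x .
\label{planar}
\ee
For $\sigma=0$ the orbits are the closed level curves of $\cU$. Let $D$ be the region enclosed by one of them. To first order in $\sigma$, the change in $\cU$ during one circuit is
\be
\oint g\,\cU_x\,d\tau=-\int_Dg'=\sigma\int_D(2x-1).
\label{pump}
\ee
Reflection in $x=\frac12$ increases $\cU$ at every point with $x<\frac12$. It therefore maps the left part of $D$ into a strictly smaller set than the right part, and (\ref{pump}) is positive.

Fix a small superlevel set $D_0$ of $\cU$ that lies in $x>\frac12$. On any compact family of level curves, each circuit raises $\cU$ by at least a fixed multiple of $\sigma$, and $\cU$ varies by $O(\sigma)$ within a circuit. So for small $\sigma$ every orbit from $K$ ultimately stays in $D_0$. There (\ref{planar}) has a single equilibrium, at $a_\star+O(\sigma)$. Its linearization has positive determinant and trace $g'<0$, so it is a sink. The divergence $g'$ is negative throughout $D_0$, which excludes closed orbits. By the Poincar\'e-Bendixson theorem all these orbits converge to the sink.

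By (\ref{trans}) the remaining eigenvalue is $\sigma(1-2x)<0$. We thus have a hyperbolic sink in the three-dimensional space of pairs modulo translation, with $K$ in its basin. Both properties persist for small $\mu$. When $k=0$ the mirror symmetric pairs remain invariant for $\mu>0$. The bound state is then mirror symmetric, and so is at rest.
\end{proof}

Take $k=0$ and any head-on pair other than $a_\star$. Theorems \ref{thm:law}(c), \ref{thm:without}(b) and \ref{thm:bound} provide a medium in which this pair is destroyed if it is unthreaded and survives for ever if it is threaded. The mechanism is (\ref{pump}): in each circuit the string does work on the rings, and this exceeds their loss to friction.

Twist produces reversal. For $\mu=0$ the first ring of a head-on pair has axial velocity $\cU_x-2k$. Let $k>0$, and start the pair close enough to the rod that $\cU_x>2k$. For small $\mu$ the first ring sets off up the axis, as its orientation dictates. It is then captured into the bound state and travels down the axis for ever, at a speed close to $2k$.

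The partner is essential for this. Summing the axial components of (\ref{law}) gives
\be
\mu\sum\dot z_l+\sum d_l\dot x_l=\sum d_l\,g(x_l),
\label{balance}
\ee
so a lone ring in steady motion always moves in its natural direction. In this respect our regime differs from \cite{MS}, where imposed twist could reverse a single ring.

We now turn to two rings with the same orientation.

\begin{theorem}\label{thm:leap}
Fix $H$, $k$ and $0<\lambda<\frac14$, and put $\Gamma=\sqrt{1-4\lambda}$. Let $\mu>0$ be sufficiently small, then let $\sigma$ be sufficiently large, and take $\kappa=\lambda\sigma/\mu$. For $d_1=d_2=1$, the law (\ref{law}) has a solution that is periodic and orbitally asymptotically stable, up to translation. In each period, each ring passes once through the other. Moreover
\be
\frac{x_1+x_2}2\simeq\frac{1+\Gamma}2,\qquad |a_1-a_2|\simeq\sqrt{\frac{8\mu}{\sigma\Gamma}},\qquad
\text{period}\simeq\frac{4\pi\mu}{\sigma\Gamma},\qquad \text{mean speed}\simeq\kappa ,
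\label{leap}
\ee
with relative errors that vanish as $\sigma\to\infty$ and then $\mu\to0$.
\end{theorem}

\begin{proof}
When the rings are close together,
\[
-\nabla_{a_1}U=\frac{2(a_1-a_2)}{|a_1-a_2|^2}-\kappa e_x+F(a_1,a_2),
\]
where $F$ is smooth and does not depend on $\kappa$ or $\sigma$. The same formula holds with the labels exchanged. Put $X=\frac12(x_1+x_2)$ and $Y=\sqrt\sigma\,(a_1-a_2)$, and let a prime denote the derivative with respect to $\sigma\tau/(1+\mu^2)$. Then
\be
X'=X(1-X)-\lambda,\qquad Y'=(\mu-J)\Big(\frac{4Y}{|Y|^2}+(1-2X)Y_x\,e_z\Big),
\label{limit}
\ee
up to errors that tend to zero in $C^1$ as $\sigma\to\infty$, on compact sets with $0<X<1$ and $Y\ne0$.

The first equation has a hyperbolic sink at $X=\frac12(1+\Gamma)$. At this value write $Y=\sqrt{\mu Z}\,(\cos\phi,\sin\phi)$. The second equation becomes
\[
Z'=8-2\Gamma Z\cos\phi\,(\cos\phi+\mu\sin\phi),\qquad
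\phi'=-\frac4{\mu Z}+\Gamma\cos\phi\,(\sin\phi-\mu\cos\phi).
\]
For small $\mu$, and $Z$ in a compact subset of $(0,\infty)$, the angle decreases monotonically and
\[
-\frac{dZ}{d\phi}=\mu Z\Big(2-\frac{\Gamma Z}2\cos^2\phi\Big)+O(\mu^2).
\]
The return map after one turn is therefore $Z\mapsto Z+2\pi\mu Z(2-\Gamma Z/4)+O(\mu^2)$ in $C^1$. It has a fixed point $Z=8/\Gamma+O(\mu)$, with multiplier $1-4\pi\mu+O(\mu^2)$. So (\ref{limit}) has a hyperbolic attracting periodic orbit, and this persists for large $\sigma$.

The vector $a_1-a_2$ turns once about the origin in each period. Hence the rings draw level twice, and each in turn is the inner one. The first three formulae in (\ref{leap}) follow from the values of $X$, $Z$ and $\phi'$. Averaging (\ref{balance}) gives the mean speed $\sigma X(1-X)/\mu=\kappa$ to leading order.
\end{proof}

Near this cycle the direction of $a_1-a_2$ rotates at a rate bounded away from zero, so the small jumps in Theorem \ref{thm:law}(c) cannot stop it. For every small $\xi$, equation (\ref{CGL}) therefore has threaded rings that overtake each other infinitely often. This happens for all ring states that start in a fixed neighbourhood of the cycle, so no tuning of the initial positions is needed. The rings repel each other, but $g'<0$ squeezes their radii together, and the cycle is the balance between the two. By Theorem \ref{thm:without}(a), the law of motion for the same medium has no such cycle without the string.

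Finally we apply Theorem \ref{thm:FHN}. For any prescribed interval of slow time, all the motions of this section occur in the FitzHugh-Nagumo equations once $\delta$ is small enough. In particular, FitzHugh-Nagumo rings can leapfrog any prescribed number of times, and a threaded head-on pair can outlive the unthreaded pair by any prescribed factor.

\section{Conclusion}
We have derived an effective model for coaxial rings on a string from the FitzHugh-Nagumo equations, and have proved that it is valid. The threading appears as a single explicit force. Without this force there are no stable motions. With it, a head-on pair is protected from annihilation, twist permanently reverses one ring of the pair, and leapfrogging becomes an attractor. So the absence of leapfrogging in the simulations of \cite{MS} is not a general consequence of threading.

Several things remain unproved. The results for all time concern the amplitude equation, and in passing to (\ref{FHN}) we must decrease $\delta$ as the time interval grows. We have not considered perturbations that break the form (\ref{ansatz}), and a strongly twisted ring may well coil under them \cite{Win}. Most importantly, we have not reached a free one-armed string in an excitable medium. Replacing $n\theta$ by $\theta$ does turn our solutions into rings on a one-armed string, but in a shell whose circumferential diffusion is larger by a factor $n^2$. Simulations with a pinned string of a few arms would show how far the leapfrogging cycle extends towards the excitable regime.

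\appendix
\section{Proof of the law of motion}\label{app:law}
Extend $\psi$, $m$ and $\eta$ evenly in $x$ to $\T$, and extend $\chi'$ oddly. Each $a_l$ then has an image $\bar a_l$ of opposite sign. Put $V=(i\psi_\tau,\nabla\psi)$. We use three published results, all for $\xi\to0$.

\begin{itemize}
\item[F1] \cite{JSo,CJ,AP} If $E\le CL$, then along a subsequence $\omega\to2\pi\sum D_i\delta_{b_i}$, a finite sum with integers $D_i$. The energy in a small fixed disc about $b_i$ is at least $\pi|D_i|L-C$. For $|D_i|=1$ this constant depends only on the radius. The same holds if the potential term is multiplied by a fixed positive number.
\item[F2] \cite{SS} Suppose that $E\le CL$ at all times and $\iint|\psi_\tau|^2\le CL$. Along a subsequence, $\omega(\tau)$ converges for every $\tau$, and the limit is continuous in $\tau$. Also $V$ converges, against compactly supported Lipschitz functions, to a measure $V_0$ that is square integrable in time. For continuous compactly supported scalar and vector fields $\phi$ and $X$,
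\[
\Big|\iint\phi X\cdot V_0\Big|^2\le\liminf L^{-2}\iint\phi^2|\psi_\tau|^2\iint|X\cdot\nabla\psi|^2 .
\]
\item[F3] \cite{BMR,Mi} Let $\Delta\Psi+(1-|\Psi|^2)\Psi=0$ in $\mathbb R^2$, with $\int(1-|\Psi|^2)^2<\infty$. Then $|\Psi|\le1$, and $|\Psi|\to1$ at infinity. If the degree at infinity is $0$, then $\Psi$ is constant. If it is $\pm1$, then $\Psi$ is the radial vortex, up to symmetries.
\end{itemize}

\paragraph{Preliminaries.} Suppose that $E\le CL$. Then $\|p\|_2\le C\xi\sqrt L$, and by Sobolev embedding every finite Lebesgue norm of $p$ is $O(L)$. By interpolation each of these norms is bounded by a positive power of $\xi$, with $\|p\|_{5/2}\le C\xi^{3/4}$. In particular $\|\psi\|_{10}\le C$. The bracket in (\ref{rem}) is $O(\xi^{-1/3})$ within $\xi$ of the walls and $O(\xi^{2/3})$ elsewhere, so its $L^{5/2}$ norm is $O(\xi^{1/15})$. Hence
\be
\|f_0\|_2\le C\xi^{1/15}.
\label{small}
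\ee
The definitions give
\be
j_\tau=\nabla(i\psi,\psi_\tau)+2V,\qquad \omega_\tau=2\curl V .
\label{kin}
\ee
Pairing (\ref{red}) with $\psi_\tau$, $i\psi$ and $\nabla\psi$ gives
\begin{align}
(me)_\tau&=\dv\big(m(\psi_\tau,\nabla\psi)\big)-\alpha m|\psi_\tau|^2-2m\chi'V_x+\tfrac12m\chi'^2p_\tau+m(f_0,\psi_\tau),\label{energy}\\
\dv j&=-\tfrac12p_\tau+\alpha(i\psi,\psi_\tau)-(m'/m)j_x+\chi'p_x-(i\psi,f_0),\label{mass}
\end{align}
\be
\begin{split}
m\big[\alpha(\psi_\tau,\nabla\psi)+V-\chi'\omega\,e_z\big]={}&\dv\big(m\nabla\psi\otimes\nabla\psi-meI\big)+m'e\,e_x\\
&+m\Big[\frac{(\eta^2)'p^2}{4\xi^2}e_x+\tfrac12\chi'^2\nabla p+(f_0,\nabla\psi)\Big].
\end{split}
\label{mom}
\ee

We also use the standard modified current $\tilde\jmath=\zeta(|\psi|^2)j$, where $\zeta$ is smooth and $\zeta(t)=1/t$ for $t\ge\frac14$. It satisfies $|\tilde\jmath-j|\le C|p||\nabla\psi|$. Its curl is bounded by $C|\nabla\psi|^2$ and is supported in $\{|\psi|\le\frac12\}$. For a ring state this gives $\omega=2\pi\sum d_l\delta_{a_l}+o(1)$. Integrating $(1-x)\curl\tilde\jmath$ by parts also gives
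\be
\int_\cS j_z=Hc+o(1).
\label{mean}
\ee

\paragraph{Step 1: energy bounds.} Let $\mathcal D(\tau)=\alpha\int_0^\tau\!\int_\cS m|\psi_\tau|^2$. For a large constant $K$, freeze $\psi$ at the first time at which $\mathcal D=K$ or $E=\pi NL+K$. Extend it to negative times as a constant. Then F2 applies. The convergence of $\omega$ is uniform in time, as one sees by freezing at an arbitrary sequence of times and using the continuity of the limit.

By F1 the limit has total absolute degree at most $2N$ on $\T$. By continuity it therefore consists of $N$ vortices $\tilde a_l(\tau)$, with signs $d_l$, and their images. This holds up to the time $T'\le T$ at which $\tilde a$ first reaches the boundary of a fixed compact neighbourhood of the orbit $a([0,T])$. If there is no such time, put $T'=T$.

Freeze again at $T'$ and integrate (\ref{energy}). The last two terms contribute $o(1)$, and by F2 the term in $V_x$ contributes at most $C\sqrt K+o(1)$. So at time $T'$,
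\[
E+\mathcal D\le\pi NL+M+C\sqrt K+o(1),\qquad E\ge\pi NL-C,
\]
where the second bound is F1. The constants do not depend on $K$. For large $K$, therefore, neither threshold is reached before $T'$.

Now apply F1 with half of the potential term. This shows that $\|p\|_2\le C\xi$ and that the energy outside fixed discs about the vortices is bounded, uniformly on $[0,T']$. It also shows that $e/L\to\pi\sum\delta_{\tilde a_l}$ in $\cS$.

\paragraph{Step 2: velocities.} The limits of $V$ and of $\alpha(\psi_\tau,\nabla\psi)$ are square integrable in time. They are supported on the trajectories, by F2 and by the Cauchy-Schwarz inequality respectively. Multiply (\ref{energy}) by $\alpha$, so that only the first term on the right survives in the limit. Test this identity and the equation for $\omega_\tau$ against functions that are linear in space near one trajectory. We find that $\tilde a\in H^1(0,T')$, and that in $\cS$
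\be
V\to-\pi\sum d_lJ\dot{\tilde a}_l\,\delta_{\tilde a_l},\qquad
\alpha(\psi_\tau,\nabla\psi)\to-\pi\mu\sum\dot{\tilde a}_l\,\delta_{\tilde a_l}.
\label{vel}
\ee
By (\ref{kin}) we have $\frac d{d\tau}\int_\cS j_z=2\int_\cS V_z$. Hence (\ref{mean}) holds at every time, with $c$ evaluated at $\tilde a(\tau)$ and with the original $k$.

\paragraph{Step 3: good times.} Let $\Delta\varphi=\dv j$ on $\T$, where $\varphi$ has zero mean. Every term on the right of (\ref{mass}), except the first, tends to zero in $L^2_\tau H^{-1}$. For the second and third terms this follows from $L^{3/2}\subset H^{-1}$ and $\|\psi\|_6\le C$.

Test (\ref{mass}) with $\varphi$ times a cutoff in time, and integrate the term in $p_\tau$ by parts. The operator $\Delta^{-1}\dv$ maps $L^1$ to $L^{3/2}$, so by (\ref{kin}) both $\varphi$ and $\varphi_\tau$ are $O(L)$ in $L^1_\tau L^{3/2}$. Since $\|p\|_3$ is bounded by a positive power of $\xi$, that term tends to zero. Thus $\nabla\varphi\to0$ in $L^2$, locally in time.

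Next put $f=\Delta\psi+\eta^2p\psi/\xi^2$. By (\ref{red}), $\int\|f\|_2^2\,d\tau\le CL$. Along a sufficiently sparse subsequence, almost every time is therefore \emph{good}, meaning that $\|f\|_2/L\to0$ and $\|\nabla\varphi\|_2\to0$.

\paragraph{Step 4: the cores at a good time.} We pass to further subsequences freely, since the conclusions do not depend on them. For any choice of centres $b$, the function $\Psi(X)=\psi(b+\xi X)$ satisfies
\[
\Delta\Psi+\eta^2(1-|\Psi|^2)\Psi=o(1)\ \text{ in }L^2,\qquad \int(1-|\Psi|^2)^2\le C .
\]
On unit discs the nonlinearity is bounded in $L^{4/3}$. Elliptic regularity then bounds $\Psi$ in $L^\infty$, and next in $H^2$. So $\Psi$ converges locally, uniformly and in $W^{1,4}$, to a solution as in F3.

It follows that $\|\psi\|_\infty\le1+o(1)$ and $\|\Delta\psi\|_2\le C/\xi$. The Gagliardo-Nirenberg inequality gives $\|\nabla\psi\|_4^2\le C/\xi$, and so $\int|p||\nabla\psi|^2\le C$. Multiplying the identity $-\frac12\Delta p+\eta^2|\psi|^2p/\xi^2=|\nabla\psi|^2+(\psi,f)$ by $p$ gives
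\be
\frac12\int|\nabla p|^2+\frac1{\xi^2}\int\eta^2|\psi|^2p^2=\int p|\nabla\psi|^2+o(1).
\label{pid}
\ee

Each point with $|\psi|\le\frac12$ carries a definite amount of potential energy within a distance $\xi$. These points therefore lie in finitely many discs of radius $C\xi$, whose centres $b_i$ satisfy $|b_i-b_{i'}|/\xi\to\infty$. By F3 each disc has a degree $D_i\ne0$.

Split $\tilde\jmath$ orthogonally on $\T$ into its mean, a gradient $j_1$, and $j_2=-J\nabla G*\curl\tilde\jmath/2\pi$. After rescaling, $\curl\tilde\jmath$ converges in $L^2$ on each disc. So for a small fixed $r_0$,
\[
\|j_2\|_2^2=2\pi\int_\xi^{r_0}P(r)\frac{dr}r+O(1),\qquad P(r)=\sum_{|b_i-b_{i'}|<r}D_iD_{i'} .
\]
Discard those $r$ for which some $|b_i-b_{i'}|$ lies in $[r,2r)$. They form a set of bounded logarithmic measure. For all other $r$, being closer than $r$ is an equivalence relation on the centres, and $P(r)$ is the sum of the squared degrees of the classes. The degrees near each of the $2N$ limiting vortices add up to $\pm1$, so $P(r)\ge2N$.

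Below the least distance between centres we have $P(r)=\sum D_i^2$, and this range has diverging logarithmic length. On the other hand,
\[
\|j_2\|_2^2\le\|\tilde\jmath\|_2^2\le\int(1+C|p|)|\nabla\psi|^2\le4\pi NL+C .
\]
Hence $\sum D_i^2=2N$. There is exactly one disc at each vortex, and by F3 it contains the radial profile.

\paragraph{Step 5: excess energy is lost.} Consider the region outside the discs of radius $\Lambda\xi$ about the $b_i$. By Step 4 and F3, $\limsup\sup|p|$ on this region is a number $\epsilon_\Lambda$ that tends to zero as $\Lambda\to\infty$. In this region
\[
|\nabla\psi|\le C(|\tilde\jmath|+|\nabla p|),\qquad |j_2|\le C\sum|X-b_i|^{-1}.
\]
The mean of $\tilde\jmath$ is bounded, and $\nabla p$ is bounded in $L^2$ by (\ref{pid}). Also $\|j_1\|_2\le\|\nabla\varphi\|_2+\|\tilde\jmath-j\|_2\le C$. The integral of $|p||\nabla\psi|^2$ over the region is therefore at most $C(\Lambda^{-1}+\epsilon_\Lambda)+o(1)$. So $|p||\nabla\psi|^2$ concentrates in the cores, and its integral tends to $2N$ times the value for the radial vortex.

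It follows that $\|j_1\|_2$, $\|\nabla p\|_2$ and $\|p\|_2/\xi$ are eventually bounded by constants that depend only on $N$. Now use
\[
|\nabla\psi|^2=|j|^2+\tfrac14|\nabla p|^2+p|\nabla\psi|^2,\qquad \big||j|^2-|\tilde\jmath|^2\big|\le C|p||\nabla\psi|^2,
\]
and compute $\|j_2\|_2^2$ from $G$. With (\ref{mean}) and $m\le1+\kappa/L$, this gives
\[
E\le\pi NL+\pi U(\tilde a)+C_0 .
\]
The constant $C_0$ does not depend on $M$ or on $\tilde a$. The winding number of $\psi$ along the rod is an integer, and by (\ref{mean}) it is still $kH/2\pi$. So $\psi$ is a ring state, as claimed in (b).

Away from the vortices, $\tilde\jmath-j\to0$ in $L^2$, and it tends to zero in $L^1$ on all of $\T$. The projection onto gradients has a smooth kernel off the diagonal, so $j_1\to0$ in $L^2$ away from the vortices. Inserting a cutoff in (\ref{pid}) gives the same for $\nabla p$ and $p/\xi$. Hence, in $L^1$ away from the vortices,
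\be
\nabla\psi\otimes\nabla\psi-eI\longrightarrow j_{\tilde a}\otimes j_{\tilde a}-\tfrac12|j_{\tilde a}|^2I .
\label{stress}
\ee

\paragraph{Step 6: the force balance.} On a short time interval, test (\ref{mom}) against a vector field that is constant near $\tilde a_l$ and vanishes near the other vortices and the walls. The second line of (\ref{mom}) tends to zero, and $m'e\to\pi\kappa\sum\delta_{\tilde a_l}$. By (\ref{stress}), Step 1 and dominated convergence, the stress term tends to the flux of the limiting stress through a small circle about $\tilde a_l$. This flux is $2\pi d_lJj^{\rm reg}$, where $j^{\rm reg}$ is the regular part of $j_{\tilde a}$ at $\tilde a_l$. With (\ref{vel}) we obtain
\[
-(\mu+d_lJ)\dot{\tilde a}_l+d_l\,g(\tilde x_l)e_z=2d_lJj^{\rm reg}+\kappa e_x .
\]
Differentiating (\ref{U}) shows that the right-hand side is $\nabla_{a_l}U$. So $\tilde a=a$, and therefore $T'=T$.

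It remains to find the circles in (a). The energy in a fixed annulus about $a_l(\tau)$ is bounded. A concentric circle that meets $\{|\psi|<\frac12\}$ carries line energy at least of order $1/\xi$, so the radii of such circles have measure $O(\xi)$. Since $\curl\tilde\jmath\to2\pi d_l\delta_{a_l}$, the function $\psi$ must wind on one of the other circles. This proves (a) and (b).

\paragraph{Step 7: all times.} Choose a compact neighbourhood $\mathcal K$ of $\mathcal A$ and $a^0$, lying inside the basin. Choose a small compact neighbourhood $\mathcal N$ of $\mathcal A$, inside $\mathcal K$, from which orbits stay within $r$ of $\mathcal A$. There is a $T\ge1$ such that every orbit from $\mathcal K$ lies in the interior of $\mathcal N$ during $[T,T+1]$. Increase $M$ so that $M>\pi\max_{\mathcal K}U+C_0$.

For all small $\xi$, every $M$-ring state at a point of $\mathcal K$ has two properties. It follows the corresponding orbit on $[0,T+1]$, in the sense of (a), with error less than $r$. At some time in $[T,T+1]$ it is again an $M$-ring state, at a point of $\mathcal N$ within $r$ of that orbit. Indeed, a sequence of counterexamples would contradict (a) or (b), because $\mathcal K$ is compact.

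The threshold on $\xi$ does not depend on the state, so this step can be repeated indefinitely. The energy bounds keep $\psi$ in $H^1$, where (\ref{red}) is locally well posed. This proves (c).\qed

\section{Proof of the amplitude approximation}\label{app:FHN}
Approximations of this kind are standard for Hopf bifurcations on the line \cite{Sch}. We give a proof that allows for the walls and for the absence of diffusion in $v$. With the parameters (\ref{par}), equations (\ref{FHN}) become
\[
w=y_t+sy,\qquad y_{tt}+\Omega^2y=\delta^2\Big(\Delta w+\frac w{\xi^2}-\frac{w^3}{3\epsilon}\Big)-\frac{\delta u_0}\epsilon w^2 .
\]
Take $y^{\rm a}=y_0+\delta y_1+\delta^2y_2$ and $w^{\rm a}=y^{\rm a}_t+sy^{\rm a}$, where
\[
y_0=2\,\mathrm{Re}\big((s-i\Omega)W\big),\qquad y_1=\frac{u_0}{3\epsilon\Omega^2}\big(W^2+\bar W^2-6|W|^2\big).
\]
The terms of order $\delta$ cancel. At order $\delta^2$ we choose $y_2$ to remove the third harmonic. The first harmonic cancels if
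\[
(\alpha+i)\,e^{i\Omega t}\partial_\tau\big(e^{-i\Omega t}W\big)=\Delta W+\frac W{\xi^2}-\frac1\epsilon\Big(1-\frac{10s\varpi}{3\Omega^2}+\frac{4i\varpi}{3\Omega}\Big)|W|^2W .
\]
The last coefficient equals $B(1+iq)$, so this is (\ref{CGL}). Both $y^{\rm a}$ and $w^{\rm a}$ satisfy the no-flux condition, and the residual is $O(\delta^3)$ in $H^1$.

In this appendix $\|f\|_k$ denotes the $L^2$ norm of $(1-\Delta)^{k/2}f$, for the Neumann Laplacian, and $\langle\ ,\ \rangle$ is the bilinear form associated with $\|\cdot\|_2$. In three dimensions,
\begin{gather*}
|\langle f_1,f_2\rangle|\le\|f_1\|_1\|f_2\|_3,\qquad \|f_1f_2\|_k\le C\|f_1\|_k\|f_2\|_2\quad(k=1,2),\\
\|f_1f_2\|_3\le C\big(\|f_1\|_3\|f_2\|_2+\|f_1\|_2\|f_2\|_3\big).
\end{gather*}
From now on let $(w,y)$ denote the error, which is initially zero, and put $\Theta=-\delta^2\Delta$. As long as $\|w\|_2+\|y\|_2\le1$,
\[
w_t=sw-y-\Theta w+F_0+F_1,\qquad y_t=w-sy,
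\]
\[
F_0=-\frac{\delta u_0}\epsilon(2W+2\bar W+w)w,\qquad \|F_1\|_1\le C\delta^2(\|w\|_2+\delta).
\]
With $P=w-sy$, $\Theta_1=\Theta(1+\Theta)^{-1}$ and a small constant $c_1>0$, define
\[
2\cE=\|P\|_2^2+\Omega^2\|y\|_2^2+s\langle\Theta y,y\rangle+c_1\langle\Theta_1w,w\rangle+c_1\langle\Theta_1y,y\rangle .
\]
On each eigenmode of $\Theta$, the linear terms contribute to $\cE_t$ the amount
\[
-\Theta_1\big\{[P^2-c_1s(w^2-y^2)]+\Theta[P^2+c_1w^2]\big\}\le-c_2\Theta(w^2+y^2).
\]
This holds for some $c_2>0$ because $0<s<1$, so that both square brackets are positive definite for small $c_1$. Writing $Z^2=\|w\|_3^2+\|y\|_3^2$, we get
\[
\cE_t\le-c_2\delta^2Z^2+C\delta^2\cE+\langle F_0+F_1,P+c_1\Theta_1w\rangle .
\]
The terms in $F_1$ are at most $C\delta^2(\sqrt\cE+\delta)Z$, and $|\langle F_0,\Theta_1w\rangle|\le C\delta^3Z^2$. Only $\langle F_0,P\rangle$ is too large, and we remove it by a normal form.

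The function $Y=P+i\Omega y$ satisfies $Y_t=i\Omega Y+F_0+(F_1-\Theta w)$, while $W_t=i\Omega W+O(\delta^2)$. The term $\langle F_0,P\rangle$ is $\delta$ times a fixed linear combination of expressions
\[
\mathcal B=\langle f_1f_2,f_3\rangle,\qquad f_1\in\{W,\bar W,Y,\bar Y\},\quad f_2,f_3\in\{Y,\bar Y\}.
\]
Each has $|\mathcal B|\le C\cE$. We have $\|F_0\|_2\le C\delta\sqrt\cE$ and $\|F_1-\Theta w\|_1\le C\delta^2(Z+\delta)$, so the product estimates give
\[
\mathcal B_t=i\Omega'\mathcal B+O\big(\delta\cE+\delta^2Z^2+\delta^4\big),\qquad \Omega'\in\{\pm\Omega,\pm3\Omega\}.
\]
Subtract from $\cE$ the corresponding combination of the terms $\delta\mathcal B/(i\Omega')$. The result is $\widetilde\cE=(1+O(\delta))\cE$, and for small $\delta$ it satisfies $\widetilde\cE_t\le C\delta^2(\widetilde\cE+\delta^2)$. By Gronwall's inequality, $\cE\le C\delta^2$ for $0\le\tau\le T$. This justifies the assumed bound on the error and proves Theorem \ref{thm:FHN}.\qed

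\end{document}
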